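\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumitem}
\setenumerate[1]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\Sy}{\mathfrak S}\newcommand{\MF}{\mathbf{MF}}
\newcommand{\Ksat}{K_0(\mathrm{sat}_k^{\Z_2})}
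\newcommand{\KLG}{K_0(\mathrm{LG}_k)}
\newcommand{\zcat}{\zeta_{\mathrm{cat}}}\newcommand{\zmot}{\zeta_{\mathrm{mot}}}
\newcommand{\Var}{\mathrm{Var}}\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\disc}{disc}

\title{Matrix factorizations of closed one-forms and motivic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lunts and Schn\"urer used matrix factorizations to construct a ring morphism from the Grothendieck ring of varieties over $\A^1$ to that of saturated dg categories. We extend this motivic measure to smooth Deligne--Mumford stacks with an arbitrary closed $1$-form, over any field of characteristic zero. It is computed by matrix factorizations whenever the form is tame at infinity, and it commutes with symmetric powers. This yields a Galkin--Shinder formula for Landau--Ginzburg models. For polynomials in two variables tameness is also necessary. In general it cannot be replaced by the absence of rational vanishing cycles at infinity.
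\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article builds on the main theorem of Lunts and Schn\"urer \cite{LS}. Over an algebraically closed field $k$ of characteristic zero, they construct a morphism of rings
\begin{equation}\label{eq:LS}
K_0(\Var_{\A^1})\to\Ksat .
\end{equation}
The source is multiplied by adding functions. The target is the Grothendieck ring of saturated $\Z_2$-graded dg categories. If $X$ is a smooth variety and $W\colon X\to\A^1$ is proper, then $[X,W]$ goes to the class of $\MF(W)^{\mathrm{dg},\natural}$, the idempotent complete enhancement of the product of the matrix factorization categories of all $W-a$, for $a\in k$. Our goal is to extend this measure from functions to closed $1$-forms, to evaluate it on non-proper models, and to prove that it commutes with symmetric powers.

From now on $k$ is any field of characteristic zero. A \emph{stack} is a separated Deligne--Mumford stack of finite type over $k$. A \emph{pair} $(X,\omega)$ is a smooth stack $X$ with a closed $1$-form $\omega$. On the formal completion of $X$ along the reduced zero locus $Z$ of $\omega$ there is a unique function $f$ with $df=\omega$ and $f|_Z=0$. Its matrix factorizations form a $\Z_2$-graded dg category $\MF(X,\omega)$ (Definition~\ref{d:MF}). In the setting of \cite{LS}, the category $\MF(X,dW)$ is $\MF(W)^{\mathrm{dg},\natural}$.

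Let $\KLG$ be the group generated by isomorphism classes of pairs, with the relations $[X,\omega]=[Y,\omega]+[X\setminus Y,\omega]$ for smooth closed substacks $Y\subset X$. Here and below, pullbacks of $\omega$ are again called $\omega$. It is a ring under $[X,\omega]\cdot[Y,\eta]=[X\times Y,\omega\boxplus\eta]$.

We call $(X,\omega)$ \emph{tame} if $X$ is open and dense in a reduced proper stack $\overline X$, and every point of $\overline X\setminus X$ has an \'etale neighborhood with a vector field $\xi$ such that
\begin{equation}\label{eq:tame}
\xi\text{ preserves the ideal of }\overline X\setminus X,\qquad\omega(\xi)=1 .
\end{equation}
Write $\Sym^n(X,\omega)$ for the pair $([X^n/\Sy_n],\omega\boxplus\dots\boxplus\omega)$. Categorical symmetric powers define a group morphism
$\zcat\colon[\cA]\mapsto\sum_n[\Sym^n\cA]\,q^n$ from $\Ksat$ to $1+q\Ksat[[q]]$ (Lemma~\ref{l:zcat}).

\begin{theorem}[see Theorem~\ref{t:main}]\label{t:A}
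Let $k$ be a field of characteristic zero. There is a unique morphism of rings
\[
\mu\colon\KLG\to\Ksat
\]
such that $\mu[X,\omega]=[\MF(X,\omega)]$ for all tame pairs. For every pair, tame or not,
\[
\sum_{n\ge0}\mu[\Sym^n(X,\omega)]\,q^n=\zcat(\mu[X,\omega]).
\]
\end{theorem}

A proper function on a smooth variety gives a tame pair, so $\mu$ recovers \eqref{eq:LS}. Many non-proper functions do too, among them all convenient nondegenerate Laurent polynomials and all weighted homogeneous polynomials with an isolated critical point (Example~\ref{e:tame}). Forms that are not exact give analogs of \eqref{eq:LS} in which $\A^1$ is replaced by a torus, an abelian variety, or any connected commutative algebraic group (Corollary~\ref{c:groups}). The hypothesis on the characteristic is needed. Over an algebraically closed field of characteristic $p$, all fibers of the proper function $x^p$ are singular, and its category is not saturated.

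For a quasi-projective variety $X$ with a function $W$, let $X^{(n)}=X^n/\Sy_n$ carry the function $W^{(n)}=\sum W(x_i)$. Put $\zmot(X,W;q)=\sum_n[X^{(n)},W^{(n)}]\,q^n$. We also write $\mu$ for the measure induced on $K_0(\Var_{\A^1})$.

\begin{theorem}[see Section~\ref{s:zeta}]\label{t:B}
For every quasi-projective variety $X$ and every $W\colon X\to\A^1$,
\[
\zcat(\mu[X,W])=\prod_{i\ge1}\mu\big(\zmot(X,iW;q^i)\big).
\]
\end{theorem}

For $W=0$ this is the $\Z_2$-graded form of a conjecture of Galkin and Shinder \cite{GS}, proved by Bergh, Gorchinskiy, Larsen and Lunts \cite{BGLL}. Note that the function is rescaled in the $i$-th factor.

Some condition at infinity is necessary in Theorem~\ref{t:A}: the pair $(\A^1\setminus\{0\},dx)$ has no zeros but has measure $-1$. One would like the absence of vanishing cycles at infinity to suffice. This holds for polynomials in two variables and fails in general.

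\begin{theorem}[see Section~\ref{s:limits}]\label{t:C}
Let $k=\mathbb C$.
\begin{enumerate}
\item Let $W\in\mathbb C[x,y]$ have isolated critical points. The equality $\mu[\A^2,dW]=[\MF(\A^2,dW)]$ holds if and only if $(\A^2,dW)$ is tame, and if and only if $W$ has no critical point at infinity with finite value.
\item There are a smooth quasi-affine variety $X$, a function $W$ on $X$ without critical points, and an open embedding $j$ of $X$ into a variety projective over $\A^1$, such that $j_!\Q$ has no vanishing cycles but $\mu[X,dW]\ne0$.
\item There is a polynomial $P$ on some $\A^n$ without critical points, all of whose fibers are $\Q$-acyclic, such that $\mu[\A^n,dP]\neq0$.
\end{enumerate}
\end{theorem}

We do not characterize the pairs with $\mu[X,\omega]=[\MF(X,\omega)]$ in general. In particular, we do not know whether this equality holds for all cohomologically tame functions on \emph{affine} varieties in the sense of \cite{Sa}.

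Here is an outline of the proof of Theorem~\ref{t:A}. The function $f$ is only formal, but it acts on sheaves supported on $Z$. We define $\MF(X,\omega)$ as a curved deformation of their derived category. The Thom--Sebastiani theorem and the blow-up formulas then follow by reduction modulo the deformation parameter. Smoothness comes from the fact that every factorization is a summand of its product with the Koszul complex of $\omega$.

Proper functions are replaced by \emph{complete} pairs, those for which $\omega$ has a pole along every branch at infinity. Resolving the poles of $\omega$ produces completions (Proposition~\ref{p:comp}), and weak factorization defines $\mu$ as a morphism of groups. The vector fields \eqref{eq:tame} lift to our resolution and show that the boundary of a tame pair contributes nothing. Products and symmetric powers of tame pairs are visibly tame. Hence multiplicativity needs no special compactification of a product, which was the most delicate step of \cite{LS}.

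The measure for $\omega=0$ goes back to Bondal, Larsen and Lunts \cite{BLL}. It was extended to stacks in \cite{Be,BGLL}. We use Bittner's method \cite{Bi}, and the proof of Theorem~\ref{t:B} follows the stratification in \cite{BGLL}. For algebraic functions, the Thom--Sebastiani theorem and smoothness are due to Preygel \cite{Pr} and to \cite{LS}, and the blow-up formula for schemes is in \cite{LS0}. The description of matrix factorizations by a parameter of degree two is the one of \cite{Pr,BRTV}. The exponential in Lemma~\ref{l:split} is familiar from formulas for the Chern character \cite{Pl}. The normalization of $f$ is that of Joyce's d-critical structures \cite{Jo}. Closed forms with logarithmic and irregular poles are studied cohomologically in \cite{KS}.

\section{Symmetric powers and curved deformations of dg categories}

We follow the conventions of \cite[\S2]{LS} and write $[\cA]$ for classes in $\Ksat$. Two facts from \cite[\S\S2.10, 2.11]{LS} will be used. First, every semi-orthogonal decomposition of a saturated category gives a relation in $\Ksat$. Second, this ring is also presented by smooth and proper dg categories up to Morita equivalence. The relations are then $[\cT]=[\cU]+[\cV]$ whenever the objects of $\cT$ are divided into full subcategories $\cU,\cV$ with $\cT(\cV,\cU)=0$.

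\subsection{Symmetric powers}

If a finite group $G$ acts on a dg category $\cB$, then $\cB\rtimes G$ has the objects of $\cB$ and the morphism complexes $\bigoplus_g\cB(gb,b')$. Put $\Sym^n\cA=\Perf(\cA^{\otimes n}\rtimes\Sy_n)$. The next lemma is in \cite{GS} for $\Z$-graded categories.

\begin{lemma}\label{l:zcat}
The rule $[\cA]\mapsto\sum_n[\Sym^n\cA]\,q^n$ defines a morphism of groups $\zcat\colon\Ksat\to1+q\Ksat[[q]]$.
\end{lemma}

\begin{proof}
The construction preserves Morita equivalences and properness. It preserves smoothness because, by averaging, the diagonal of $\cB\rtimes G$ is a summand of the bimodule induced from the diagonal of $\cB$. Let $\cT,\cU,\cV$ be as above. Group the objects of $\cT^{\otimes n}\rtimes\Sy_n$ by the number $i$ of factors in $\cU$. Nonzero morphisms never increase $i$, and the $i$-th block is equivalent to $(\cU^{\otimes i}\rtimes\Sy_i)\otimes(\cV^{\otimes(n-i)}\rtimes\Sy_{n-i})$. Hence $\zcat[\cT]=\zcat[\cU]\,\zcat[\cV]$.
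\end{proof}

\subsection{Curved deformations}

Let $\cC$ be a $\Z$-graded dg category over $k[t]$, with $t$ of degree $0$. Let $u$ be a variable of degree $2$. The dg category $\cC_u$ has as objects the pairs $(M,h)$ with $M\in\cC$ and
\[
h=\sum_{i\ge1}h_iu^i,\qquad h_i\in\cC^{1-2i}(M,M),\qquad dh+h^2=tu.
\]
Its morphism complexes are the graded power series $\cC(M,N)[[u]]$ with differential $\phi\mapsto d\phi+h_N\phi-(-1)^{|\phi|}\phi h_M$. Dg categories over $k[u^{\pm1}]$ are the same as $\Z_2$-graded ones, and we put
\[
\cM(\cC)=\Perf(\cC_u[u^{-1}]).
\]
By completeness, a map between such power series complexes is a quasi-isomorphism if it is one modulo $u$. If the morphism complexes of $\cC$ and $\cD$ are bounded, all series are polynomials. In that case
\begin{equation}\label{eq:tensor}
\cC_u\otimes_{k[u]}\cD_u\to(\cC\otimes_k\cD)_u
\end{equation}
is fully faithful, where $t$ acts on the right as $t\otimes1+1\otimes t$.

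\begin{lemma}\label{l:transfer}
Let $F\colon\cC\to\cD$ be a dg functor over $k[t]$, let $M\in\cC$ and $(N,h)\in\cD_u$. Let $\phi_0\colon FM\to N$ be closed of degree zero, and assume that
\[
\cC(M,M)\to\cD(FM,N),\qquad x\mapsto\phi_0F(x),
\]
is a quasi-isomorphism. Then $M$ lifts to an object $(M,h')$ of $\cC_u$, and $\phi_0$ lifts to a closed morphism $F(M,h')\to(N,h)$. The same holds with the direction of $\phi_0$ reversed.
\end{lemma}

\begin{proof}
Suppose that $h'$ and $\phi$ have been chosen so that
\[
A=dh'+h'^2-tu\quad\text{and}\quad B=d\phi+h\phi-\phi F(h')
\]
vanish modulo $u^n$, where $n\ge1$. We have $dA+[h',A]=0$ and $dB+hB+BF(h')=-\phi F(A)$. So the coefficients of $u^n$ satisfy $dA_n=0$ and $dB_n=-\phi_0F(A_n)$. This says that $(A_n,B_n)$ is a cocycle in the cone of the given quasi-isomorphism. Adding $xu^n$ to $h'$ and $yu^n$ to $\phi$ changes it by the coboundary $(dx,dy-\phi_0F(x))$. Hence it can be made zero, and we continue by induction. For the last claim pass to opposite categories.
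\end{proof}

\begin{lemma}\label{l:inv}
\begin{enumerate}
\item If $F\colon\cC\to\cD$ is quasi-fully faithful over $k[t]$, then so is $F_u\colon\cC_u\to\cD_u$. An object $(N,h)$ is in the essential image of $F_u$ whenever $N$ is in that of $F$.
\item If $\cC$ is strongly pretriangulated, a semi-orthogonal decomposition $\cC=\langle\cU,\cV\rangle$ induces one $\cM(\cC)=\langle\cM(\cU),\cM(\cV)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) is checked modulo $u$. For the second apply Lemma~\ref{l:transfer} to a homotopy equivalence $\phi_0$. Its lift induces quasi-isomorphisms on morphism complexes, so it is a homotopy equivalence.

For (b), semi-orthogonality is checked modulo $u$. Let $\cT$ consist of the twisted complexes $(U\oplus V,\,U\to V[1])$ with $U\in\cU$ and $V\in\cV$. As morphisms we allow only matrices whose component $V\to U'$ is zero. Then $\cT\to\cC$ is a quasi-equivalence over $k[t]$. Each object of $\cT_u$ is an extension of an object of $\cU_u$ by one of $\cV_u$. Now use (a), invert $u$, and pass to perfect modules.
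\end{proof}

\section{Grothendieck ring of pairs}

The aim of this section is to describe $\KLG$ by blow-up relations.

A \emph{stratification} is a finite sequence of smooth locally closed substacks, each closed in the complement of the preceding ones, that exhausts the stack. Any two stratifications have a common refinement. Every stack has a dense open substack $[V/G]$ with $V$ affine and $G$ finite. Such a substack is \emph{compactifiable}, that is, open in a proper stack. Hence $\KLG$ does not change if we allow only compactifiable pairs; compare \cite[Prop.~2.1]{Be}. Stratifying in the same way gives a morphism of rings $K_0(\Var_{\A^1})\to\KLG$ with $[X,W]\mapsto[X,dW]$ for smooth $X$.

A \emph{branch} in $X$ is a morphism $\gamma\colon C\setminus\{c\}\to X$, where $c$ is a point on a smooth curve $C$ over $\bar k$. It \emph{converges} if it extends over $c$ after $(C,c)$ is replaced by a possibly ramified cover of a neighborhood. Properness of morphisms of stacks can be tested on branches in a dense open substack.

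\begin{definition}
A pair $(X,\omega)$ is \emph{complete} if every branch $\gamma$ for which $\gamma^*\omega$ is regular at $c$ converges. A \emph{completion} of $(U,\omega)$ is a complete pair $(X,\omega)$ containing $U$ as a dense open substack, such that $X\setminus U$ is a simple normal crossings divisor $D_1\cup\dots\cup D_s$ with smooth $D_i$. We put $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=X$.
\end{definition}

For example, $(X,dW)$ is complete if and only if $W$ is proper.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item A smooth stack that is proper over a complete pair is complete.
\item The zero locus of a complete or tame pair is proper.
\item Products and symmetric powers of tame pairs are tame.
\item Every compactifiable pair has a compactifiable completion, and every compactifiable complete pair is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In a complete pair every branch in the zero locus converges. In a tame pair, \eqref{eq:tame} keeps the zeros away from the boundary. This gives (b). For (c) take $\overline X\times\overline Y$ and $[\overline X{}^n/\Sy_n]$. At a boundary point some coordinate lies in the boundary of its factor, and we use the vector field of that factor.

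The first claim of (d) is Proposition~\ref{p:comp}(i) below. If $U$ is already complete, then $X=U$ in that proposition, since a branch in $U$ converging to a point of $X\setminus U$ would contradict completeness. So $U$ is tame by part (ii) of the proposition.
\end{proof}

A \emph{stacky blow-up} $\widetilde X\to X$ is a blow-up along a smooth closed substack $Y$, or a root stack along a smooth divisor $Y$. We denote its reduced exceptional divisor by $E$. Components of $X$ contained in $Y$ disappear. We need the following weak factorization theorem.

\begin{theorem}[Harper {\cite[Thm.~1.1]{Ha}}; see also {\cite[Thm.~D]{BR}}]\label{t:wf}
Let $X$ and $X'$ be smooth stacks with a common dense open substack $U$, whose complements are simple normal crossings divisors. Assume that the normalization of $X\times X'$ in $U$ is proper over $X$ and over $X'$. Then $X$ and $X'$ are joined by a chain of stacky blow-ups and blow-downs of smooth stacks containing $U$, each proper over $X$ or over $X'$. All complements of $U$ are simple normal crossings divisors, and all centers lie in these divisors and have normal crossings with them.
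\end{theorem}

\begin{proposition}\label{p:bittner}
Let $\beta$ be an isomorphism invariant of complete pairs with values in an abelian group. Assume that it is additive on disjoint unions and satisfies
\begin{equation}\label{eq:blow}
\beta(\widetilde X)-\beta(E)=\beta(X)-\beta(Y)
\end{equation}
for all stacky blow-ups. Then there is a unique additive map $\mu$ on $\KLG$ such that
\begin{equation}\label{eq:mu}
\mu[U,\omega]=\sum_I(-1)^{|I|}\beta(D_I)
\end{equation}
for every completion of a compactifiable pair $(U,\omega)$.
\end{proposition}

\begin{proof}
Write $\beta(X;D)$ for the right-hand side of \eqref{eq:mu}. Consider a stacky blow-up whose center $Y$ has normal crossings with $D$, and let $\widetilde D_i$ be the strict transforms. In local coordinates one sees that $\widetilde D_I$ is the stacky blow-up of $D_I$ along $Y\cap D_I$, with exceptional divisor $E\cap\widetilde D_I$. The alternating sum of the relations \eqref{eq:blow} for these blow-ups is
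\begin{equation}\label{eq:sum}
\beta(\widetilde X;\widetilde D+E)=\beta(X;D)-\sum_I(-1)^{|I|}\beta(Y\cap D_I).
\end{equation}
If $Y\subset D$, each component of $Y$ lies in some $D_i$, and the last sum cancels in pairs.

Let $X$ and $X'$ be completions of $U$. If a branch in $U$ converges in one of them, then $\omega$ is regular along it, so it converges in the other. Hence Theorem~\ref{t:wf} applies. All intermediate stacks are completions by Lemma~\ref{l:basic}(a). So $\beta(X;D)$ depends only on $(U,\omega)$.

Let $Y_0\subset U$ be smooth and closed. By embedded resolution there is a completion in which the closure $Y$ of $Y_0$ is smooth and has normal crossings with $D$. Then $Y$ is a completion of $Y_0$, and the blow-up along $Y$ is a completion of $U\setminus Y_0$. Now \eqref{eq:sum} is the required relation $\mu[U\setminus Y_0]=\mu[U]-\mu[Y_0]$.
\end{proof}

\section{Thom--Sebastiani theorem and smoothness}

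We now construct $\MF(X,\omega)$ and prove the properties needed for the measure.

\subsection{Primitives}

Let $(X,\omega)$ be a pair and $S\subset X$ a reduced closed substack. A \emph{primitive along $S$} is a function $f$ on the formal completion of $X$ along $S$ such that $df=\omega$ and $f|_S=0$. Primitives pull back to primitives.

\begin{lemma}\label{l:prim}
If $\omega$ pulls back to zero on a dense smooth open substack of $S$, then it has a unique primitive along $S$.
\end{lemma}

\begin{proof}
Once uniqueness is known the question is \'etale local. So let $X=\Spec A$ have \'etale coordinates, let $I$ be the ideal of $S$, and let $\widehat A$ be the $I$-adic completion. For a closed point $x\in S$, the formal Poincar\'e lemma gives a unique $f_x$ in the maximal ideal of $\widehat A_x$ with $df_x=\omega$. Since $\widehat A\to\prod_x\widehat A_x$ is injective, this proves uniqueness. The function $f_x$ is constant along every formal arc in $S$ at $x$ whose generic point lies in the given open substack. These arcs detect zero in the reduced ring $\widehat A_x/I\widehat A_x$, so $f_x\in I\widehat A_x$.

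Consider the Taylor morphism
\[
j_n\colon A\to P_n=(A/I)[z_1,\dots,z_d]/(z)^n,\qquad a\mapsto\sum_{|\alpha|<n}\partial^\alpha a\,z^\alpha/\alpha! .
\]
It makes $P_n$ a finite $A$-module. The expression $\sum_{0<|\alpha|<n}\partial^\alpha f\,z^\alpha/\alpha!$ involves only derivatives of the coefficients of $\omega$, so it defines an element of $P_n$. After completion at $x$ this element equals $j_n(f_x)$. By faithful flatness it is $j_n(f_n)$ for a unique $f_n\in A/\ker j_n$.

We have $I^n\subset\ker j_n$. Conversely, elements of $\ker j_N$ vanish to order $N$ at every point of $S$. For $N\gg0$ they therefore lie in every primary component of $I^n$. So the $f_n$ define an element of $\widehat A$, and its image in each $\widehat A_x$ is $f_x$.
\end{proof}

\subsection{The category of a closed form}

Let $f$ be a primitive along $S$. It acts on the category $\Qcoh_S(X)$ of quasi-coherent sheaves supported on $S$, and we let $t$ act as $f$. Consider the dg categories over $k[t]$
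\[
\cC(X,S)\subset\cI(X,S)\subset\cN(X,S).
\]
Here $\cN$ consists of the bounded complexes in $\Qcoh_S(X)$, and $\cI$ of those with injective components. The subcategory $\cC$ consists of the objects of $\cI$ with coherent cohomology.

We recall some standard facts; see \cite{HR,BFN}. The category $\Qcoh_S(X)$ has finite homological dimension. By Artin--Rees its injectives are injective in $\Qcoh(X)$. The category $\cC(X,S)$ enhances the perfect complexes supported on $S$, and these compactly generate $D(\Qcoh_S(X))$. External products satisfy the K\"unneth formula for $\mathrm{Ext}$.

We will use derived direct images, flat inverse images, twists by line bundles, $\boxtimes$, and the duality $\mathbf R\mathcal Hom(-,\OO_X)$. They are derived from functors that commute with multiplication by the primitives. By the universal property of dg quotients \cite{Dr} they lift to zig-zags of dg functors over $k[t]$ whose backward arrows are quasi-equivalences. By Lemma~\ref{l:inv}(a) they act on the curved deformations.

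\begin{definition}\label{d:MF}
Let $Z$ be the reduced zero locus of $\omega$. We put
\[
\MF(X,\omega)=\cM(\cC(X,Z)).
\]
\end{definition}

This category depends only on a neighborhood of $Z$, and it is zero if $Z$ is empty.

By Lemma~\ref{l:transfer}, every object of $\cN_u$ has a \emph{resolution}: a closed morphism to an object of $\cI_u$ that is a quasi-isomorphism modulo $u$. A resolution induces quasi-isomorphisms on morphism complexes into $\cI_u$. So it is functorial up to homotopy, inverts quasi-isomorphisms modulo $u$, and takes short exact sequences to triangles. For a bounded complex $F$ of coherent sheaves on $S$, let $\underline F$ be the resolution of $(F,0)$. This gives an exact functor from $D^b(\Coh S)$ to the homotopy category of $\cC(X,S)_u$.

\begin{lemma}\label{l:gen}
The objects $\underline F$, for $F\in\Coh S$, generate the homotopy category of $\cC(X,S)_u$.
\end{lemma}

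\begin{proof}
Let $(M,h)$ be an object. The $h_i$ lower degrees, so they preserve the truncations $\tau_{\le n}M$. The function $f=dh_1$ kills $H^n(M)$. The projection from $\tau_{\le n}M/\tau_{\le n-1}M$ to $(H^n(M)[-n],0)$ is closed and is a quasi-isomorphism modulo $u$. Finally filter $H^n(M)$ by the powers of the ideal of $S$.
\end{proof}

Let $K=(\Omega_X^\bullet,\omega\wedge)$ be the Koszul complex of $\omega$. It is acyclic outside $Z$.

\begin{lemma}\label{l:split}
In the homotopy category of $\cI(X,S)_u[u^{-1}]$, every object $M$ is a direct summand of $K\otimes M$.
\end{lemma}

\begin{proof}
Each component $M^i$ has a connection, because its Atiyah extension by the injective sheaf $\Omega^1_X\otimes M^i$ splits. Extend these connections to an odd operator $\nabla$ on $\Omega_X^\bullet\otimes M$. Every section is killed by a power of the ideal of $S$, so the Leibniz rule $[\nabla,f]=\omega\wedge$ holds for the formal function $f$. All brackets are supercommutators.

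Put $\delta=d+h$, so that $\delta^2=uf$. The operator $a=u^{-1}[\delta,\nabla]$ is $\Omega_X^\bullet$-linear, nilpotent and of degree zero. It satisfies
\[
[\delta,a]=u^{-1}[\delta^2,\nabla]=-\omega\wedge .
\]
Hence $(\delta+\omega\wedge)e^a=e^a\delta$. So $e^a$ restricts to a closed morphism $M\to K\otimes M$. It is a section of the projection to form degree zero.
\end{proof}

\begin{proposition}\label{p:support}
\begin{enumerate}
\item If $S\supset Z$ and $\omega$ has a primitive along $S$, then $\MF(X,\omega)\to\cM(\cC(X,S))$ is a quasi-equivalence.
\item If $k$ is algebraically closed and $X$ is a smooth variety, then $\MF(X,dW)$ is quasi-equivalent to $\MF(W)^{\mathrm{dg},\natural}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cohomology of $K\otimes M$ is supported on $Z$. So (a) follows from Lemmas~\ref{l:inv}(a) and \ref{l:split}.

In (b), $Z$ is the finite disjoint union of the $Z_a=Z\cap W^{-1}(a)$, and the primitive along $Z_a$ is $W-a$. Setting $u=1$ embeds $\cC(X,Z_a)_u[u^{-1}]$ as a full dg subcategory of the factorizations of $W-a$ with injective components. These give one of the enhancements used in \cite{LS}. The object $\underline F$ becomes an injective resolution of the factorization $0\rightleftarrows F$: the truncations filter the cone of $F\to\underline F$ by contractible factorizations. For $F\in\Coh Z_a$ these objects classically generate the category of matrix factorizations of $W-a$, by the proof of \cite[Prop.~4.22]{LS}. Lemma~\ref{l:gen} finishes the proof.
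\end{proof}

\subsection{Thom--Sebastiani theorem}

\begin{lemma}\label{l:prod}
For reduced stacks $S$ and $T$, external products classically generate $D^b(\Coh(S\times T))$.
\end{lemma}

\begin{proof}
We use induction on $\dim S+\dim T$. Choose dense smooth open substacks $S^\circ$ and $T^\circ$ that are quotients of affine varieties by finite groups. The claim holds for $S^\circ\times T^\circ$, which is generated by the external product of the two bundles of regular representations. Its derived category is the Verdier quotient of $D^b(\Coh(S\times T))$ by the complexes supported on the complement. These are built from sheaves on $(S\setminus S^\circ)\times T$ and $S\times(T\setminus T^\circ)$, to which the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{t:TS}
For all pairs there are quasi-equivalences
\begin{align*}
\Perf\big(\MF(X,\omega)\otimes\MF(Y,\eta)\big)&\simeq\MF(X\times Y,\omega\boxplus\eta),\\
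\Sym^n\MF(X,\omega)&\simeq\MF(\Sym^n(X,\omega)).
\end{align*}
\end{theorem}

\begin{proof}
Let $Z$ and $Z'$ be the zero loci, with primitives $f$ and $g$. Then $\omega\boxplus\eta$ has zero locus $Z\times Z'$ and primitive $f\boxplus g$. By the K\"unneth formula, $\boxtimes$ is a quasi-fully faithful functor $\cC(X,Z)\otimes\cC(Y,Z')\to\cC(X\times Y,Z\times Z')$ over $k[t]$. By \eqref{eq:tensor} and Lemma~\ref{l:inv}(a) it induces a quasi-fully faithful functor on the deformations. This functor sends $(\underline F,\underline F')$ to $\underline{F\boxtimes F'}$. Its image generates by Lemmas~\ref{l:gen} and \ref{l:prod}.

Let $\pi\colon X^n\to[X^n/\Sy_n]$ be the quotient map and $\cC=\cC(X,Z)$. The rule $(M_1,\dots,M_n)\mapsto\pi_*(M_1\boxtimes\dots\boxtimes M_n)$ defines a dg functor on $\cC^{\otimes n}\rtimes\Sy_n$ over $k[t]$. Its derived functor is quasi-fully faithful, by the K\"unneth formula and $\pi^*\pi_*=\bigoplus_g g^*$. Also $(\cC_u)^{\otimes n}\rtimes\Sy_n\to(\cC^{\otimes n}\rtimes\Sy_n)_u$ is fully faithful. Every sheaf $F$ on $[Z^n/\Sy_n]$ is a summand of $\pi_*\pi^*F$, so we conclude as before.
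\end{proof}

\subsection{Smoothness and properness}

\begin{theorem}\label{t:sat}
The category $\MF(X,\omega)$ is smooth. It is saturated if $Z$ is proper.
\end{theorem}

\begin{proof}
Put $\cC=\cC(X,Z)$, and let $t$ act on $\cC^\op$ as $-f$. Then $(M,h)\mapsto(M,-h)$ identifies $(\cC_u)^\op$ with $(\cC^\op)_u$. Duality identifies $\cC^\op$, over $k[t]$, with the category $\cC$ of the pair $(X,-\omega)$.

Let $\cB=\cC\otimes\cC^\op$, and give $X\times X$ the form $\omega\boxplus(-\omega)$. The functor $(M,N)\mapsto M\boxtimes N^\vee$ embeds $\cB$ as a set of compact generators of $D(\Qcoh_{Z\times Z}(X\times X))$. So it extends to a quasi-equivalence over $k[t]$ between cofibrant $\cB$-modules and h-injective complexes. Since
\[
\mathbf R\Hom(M\boxtimes N^\vee,\Delta_*\OO_X)=\mathbf R\Hom(M,N),
\]
the diagonal bimodule $\cC$ corresponds to $\mathbf R\Gamma_{Z\times Z}\Delta_*\OO_X$. Represent this complex by an object $J\in\cI(X\times X,Z\times Z)$.

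The element $t$ acts as zero on the $\cB$-module $\cC$. Thus $(\cC,0)$ is an object of the curved deformation of the dg category of $\cB$-modules. The $\cC_u\otimes\cC_u^\op$-module that it represents is the diagonal bimodule of $\cC_u$. Apply Lemma~\ref{l:transfer} to a cofibrant resolution of $\cC$, and then Lemma~\ref{l:inv}(a). We obtain a lift $(J,h)$ that represents the same bimodule up to quasi-isomorphism.

Let $K$ be the Koszul complex on $X\times X$. After inverting $u$, the object $(J,h)$ is a summand of $K\otimes(J,h)$ by Lemma~\ref{l:split}. As $K$ is acyclic outside $Z\times Z$, we have $K\otimes J\simeq K\otimes\Delta_*\OO_X$. This complex has coherent cohomology because $\Delta$ is finite. So $K\otimes(J,h)$ lies in $\cC(X\times X,Z\times Z)_u$, and by Theorem~\ref{t:TS} it represents a perfect bimodule over $\cC_u[u^{-1}]$. Hence the diagonal is perfect.

A perfect diagonal is built from finitely many representable bimodules, so $\MF(X,\omega)$ has a classical generator. If $Z$ is proper, the morphism complexes of $\cC$ have finite-dimensional total cohomology. Then those of $\cC_u$ have finitely generated cohomology over $k[u]$. This proves properness.
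\end{proof}

\subsection{Stacky blow-ups}

\begin{proposition}\label{p:blow}
The invariant $\beta(X)=[\MF(X,\omega)]$ of complete pairs satisfies \eqref{eq:blow}.
\end{proposition}

\begin{proof}
The invariant is defined by Lemma~\ref{l:basic}(b) and Theorem~\ref{t:sat}. Treating the components of $Y$ one at a time, we may assume that $Y$ is connected of positive codimension. Write $\pi\colon\widetilde X\to X$, $p\colon E\to Y$ and $i\colon E\to\widetilde X$. Let $r$ be the codimension of $Y$ for a blow-up, and the order of the root for a root stack.

We use the standard semi-orthogonal decompositions, which hold for stacks by \cite{BS}. The category $\Perf(E)$ has $r$ components, each a twist of $p^*\Perf(Y)$ by a line bundle. The category $\Perf(\widetilde X)$ has as components $\pi^*\Perf(X)$ and the images of $r-1$ of these twists under $i_*$. All these functors from $\Perf(X)$ and $\Perf(Y)$ are fully faithful. They and their adjoints commute with restriction to open substacks of $X$.

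Let $S$ be the union of $Z$ and the zero locus of $\omega|_Y$. Lemma~\ref{l:prim} gives a primitive along $S$. Since $p$ is smooth, the preimages of $S$ in $Y$, $E$ and $\widetilde X$ contain the respective zero loci. Both decompositions restrict to complexes supported over $S$. Their components are identified over $k[t]$ with $\cC(Y,S\cap Y)$ and, through $\mathbf R\pi_*$, with $\cC(X,S)$. Lemma~\ref{l:inv} and Proposition~\ref{p:support}(a) now give
\[
\beta(E)=r\beta(Y),\qquad\beta(\widetilde X)=\beta(X)+(r-1)\beta(Y).\qedhere
\]
\end{proof}

\section{Landau--Ginzburg motivic measure}

\subsection{Construction}

\begin{theorem}\label{t:main}
There is a unique morphism of rings $\mu\colon\KLG\to\Ksat$ with $\mu[X,\omega]=[\MF(X,\omega)]$ for all tame pairs. For every pair,
\begin{equation}\label{eq:sym}
\sum_{n\ge0}\mu[\Sym^n(X,\omega)]\,q^n=\zcat(\mu[X,\omega]).
\end{equation}
\end{theorem}

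\begin{proof}
A compactifiable pair has a compactifiable completion, and $[U]=\sum_I(-1)^{|I|}[D_I]$. The $D_I$ are tame by Lemma~\ref{l:basic}. So tame pairs generate $\KLG$ as a group, which proves uniqueness. Propositions~\ref{p:bittner} and \ref{p:blow} define an additive map $\mu$.

Let $(U,\omega)$ be tame, and choose the completion $X$ given by Proposition~\ref{p:comp}. By part (iii) of that proposition, near each point of $D=X\setminus U$ there is a vector field $\xi$ tangent to all $D_i$ with $\omega(\xi)=1$. So $\omega|_{D_I}$ has no zeros for $I\ne\emptyset$, and all zeros of $\omega$ on $X$ lie in $U$. Formula \eqref{eq:mu} reduces to
\[
\mu[U,\omega]=[\MF(X,\omega)]=[\MF(U,\omega)].
\]

The point is sent to the unit. A product of tame pairs is tame, so Theorem~\ref{t:TS} shows that $\mu$ is multiplicative on generators.

Let $Y\subset X$ be smooth and closed. Then $[X^n/\Sy_n]$ is stratified by the stacks $[Y^i/\Sy_i]\times[(X\setminus Y)^{n-i}/\Sy_{n-i}]$. Hence the left-hand side of \eqref{eq:sym} defines a morphism from $\KLG$ to the multiplicative group of power series. So does the right-hand side. They agree on tame pairs by Lemma~\ref{l:basic}(c) and Theorem~\ref{t:TS}.
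\end{proof}

Note that $\mu[\A^1,dt]=0$ and $\mu[\A^1,0]=\mu[\PP^1,0]-1=1$. By Proposition~\ref{p:support}(b), the measure induced on $K_0(\Var_{\A^1})$ is \eqref{eq:LS} when $k$ is algebraically closed.

\begin{example}\label{e:tame}
\upshape
Let $X$ be the complement of a simple normal crossings divisor in a smooth proper stack. Near each boundary point, let $y_1\cdots y_s=0$ be the boundary. Suppose that $W=p/y_1^{m_1}\cdots y_s^{m_s}$ with all $m_j>0$, where either $p$ is a unit or $p,y_1,\dots,y_s$ are part of a coordinate system. Take $\theta=y_1\partial/\partial y_1$ in the first case and $\theta=\partial/\partial p$ in the second. Then $\theta(W)$ is a unit times $y^{-m}$, and $\xi=\theta/\theta(W)$ shows that $(X,dW)$ is tame.

This applies to a nondegenerate Laurent polynomial whose Newton polytope has the origin in its interior, using a smooth toric compactification that refines the normal fan. It also applies to a polynomial whose leading part, for some positive weights $w$, has an isolated critical point. There one uses the weighted projective stack $\mathcal P(1,w)$.
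\end{example}

\begin{corollary}\label{c:groups}
Let $G$ be a connected commutative algebraic group with an invariant $1$-form $\omega$. Assume that $\omega$ is nonzero on every subgroup $\G_a$ or $\G_m$ of $G_{\bar k}$. Give $K_0(\Var_G)$ the convolution product. There is a unique morphism of rings $K_0(\Var_G)\to\Ksat$ that sends $\alpha\colon X\to G$ to $[\MF(X,\alpha^*\omega)]$ whenever $X$ is smooth and $\alpha$ is proper.
\end{corollary}

\begin{proof}
The form $\omega$ is closed, and it pulls back to $\omega\boxplus\omega$ under the group law. So stratification gives a ring morphism $K_0(\Var_G)\to\KLG$. The stated classes generate $K_0(\Var_G)$ by resolution of singularities. By Lemma~\ref{l:basic} it remains to show that $(G,\omega)$ is complete.

Over $\bar k$, the group $G$ is a Zariski locally trivial torsor under $L=\G_a^e\times\G_m^s$ over an abelian variety. Our assumption forces $e\le1$ and $\omega|_L=b\,dy+\sum r_j\,dz_j/z_j$, with $b\neq0$ if $e=1$ and with $\Q$-linearly independent $r_j$. In a local trivialization, $\omega$ is the sum of $\omega|_L$ and a form from the base. Along a branch that does not converge, either $y$ has a pole or some $z_j$ has nonzero order. In both cases $\omega$ has a pole.
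\end{proof}

\subsection{Zeta functions}\label{s:zeta}

Fix integers $m_j\ge0$ with $\sum jm_j=n$. Put $N=\prod_j\Sy_j^{m_j}$ and $H=\prod_j\Sy_{m_j}$, so that $N\rtimes H$ is a product of wreath products. Let $\Irr N$ be the finite $H$-set of irreducible representations of $N$.

\begin{lemma}[compare \cite{BGLL}]\label{l:gerbe}
Let $Y$ be a smooth quasi-projective $H$-variety with an invariant function $W$, and let $N$ act trivially on $Y$. Then the stacks $[Y/(N\rtimes H)]$ and $[(Y\times\Irr N)/H]$, with the form $dW$, have the same measure.
\end{lemma}

\begin{proof}
Every $\rho\in\Irr N$ is realized by a tensor product $V_\rho$ of Specht modules, and these are absolutely irreducible over $k$. Permuting tensor factors makes $(V_\rho)_\rho$ an $(N\rtimes H)$-equivariant bundle on $\Irr N$. Hence $F\mapsto(\Hom_N(V_\rho,F))_\rho$ is an equivalence between the quasi-coherent sheaves on the two stacks. It respects supports and the action of invariant functions. If $W$ is proper, both pairs are tame and the claim follows.

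In general, embed $Y$ equivariantly as a dense open subset of a smooth quasi-projective $H$-variety that is proper over $\A^1$. Stratify the complement invariantly and use induction on $\dim Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Both sides turn decompositions into locally closed subvarieties into products. So we may assume that $X$ is smooth. By \eqref{eq:sym}, the coefficient of $q^n$ on the left is the measure of $[X^n/\Sy_n]$.

Stratify this stack by the numbers $m_j$ of points of multiplicity $j$. The stratum is $[Y_m/(N\rtimes H)]$, where $Y_m\subset\prod_jX^{m_j}$ is the space of configurations of distinct points. By Lemma~\ref{l:gerbe} we may replace it by $(Y_m\times\Irr N)/H$, which is a variety since $H$ acts freely.

The disjoint union of these varieties parametrizes finite sets of points $x\in X$, each labelled by a nonempty partition $\lambda_x$, with $\sum|\lambda_x|=n$. It carries the function $\sum|\lambda_x|W(x)$. For each $i$ form the cycle
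\[
c_i=\sum_x(\text{number of parts of $\lambda_x$ equal to }i)\cdot x .
\]
This defines a morphism to $\coprod_{\sum in_i=n}\prod_iX^{(n_i)}$ that is bijective on geometric points. Under it our function corresponds to $\sum_i(iW)^{(n_i)}(c_i)$. In characteristic zero such a morphism is a piecewise isomorphism. So we obtain the coefficient of $q^n$ on the right.
\end{proof}

\subsection{The condition at infinity}\label{s:limits}

Let $k=\mathbb C$.

\begin{proof}[Proof of Theorem~\ref{t:C}(a)]
We use two classical facts, for which see \cite{Du}. Let $F$ be the general fiber of $W$. First, $1-\chi(F)$ is at least the sum of the Milnor numbers of $W$, with equality if and only if there is no critical point at infinity with finite value. Second, in that case the minimal resolution of $W\colon\PP^2\dashrightarrow\PP^1$ has the following property: near the boundary, all fibers over finite values are smooth and transversal to the boundary.

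Suppose that there are no such critical points. By the second fact, a vector field \eqref{eq:tame} exists near each boundary point of finite value. Near the other boundary points $1/W$ is a unit times a monomial, and we rescale some $y_j\partial/\partial y_j$ as in Example~\ref{e:tame}. So the pair is tame, and tameness implies the equality.

Conversely, assume the equality and apply the Euler characteristic $\chi_{\mathrm{HP}}$ of periodic cyclic homology. By \cite[Thm.~1.2]{LS2}, $\chi_{\mathrm{HP}}\mu[X,W]$ is the Euler characteristic of the total vanishing cycles. For smooth $X$ and proper $W$ this is $\chi_c(X)-\chi_c(F)$, and by additivity the same formula holds in general. So the left-hand side gives $1-\chi(F)$. The right-hand side gives the sum of the Milnor numbers by \cite{Ef}. Now use the first fact.
\end{proof}

Let $A$ be an elliptic curve with endomorphism ring $\Z$, and let $\phi\colon A\to A'$ be an isogeny of degree $2$. For a variety $V$ put $\{V\}=\mu[V,0]$.

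\begin{lemma}\label{l:iso}
We have $\{A\}\ne\{A'\}$.
\end{lemma}

\begin{proof}
Let $\cA$ be saturated. The Euler form on $K_0(\cA)$ factors through the finite-dimensional Hochschild homology, by Riemann--Roch \cite[\S1]{PV}. So the quotients of $K_0(\cA)$ by the left and right kernels are lattices. Let $\disc\cA$ be the absolute value of the determinant of the pairing between them. If $\cA=\langle\cU,\cV\rangle$, use the splitting $K_0(\cU)\oplus K_0(\cV)$ in the first argument and $K_0(\cU)\oplus K_0(\cU^\perp)$ in the second. The pairing becomes block diagonal. Since mutation identifies $\cU^\perp$ with $\cV$, we get a morphism of groups $\disc\colon\Ksat\to\Q_{>0}^\times$.

Let $V$ be smooth and projective. Objects $M,N$ of $\MF(V,0)$ are $2$-periodic complexes with coherent cohomology. There is a finite spectral sequence from $\mathrm{Ext}^*(H^*M,H^*N)$ to $\Hom^*(M,N)$. So the Euler form is pulled back from $K_0(V)$ along the surjection $M\mapsto[H^0M]-[H^1M]$.

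For an abelian surface the resulting lattice is $\Z\oplus\mathrm{NS}(V)\oplus\Z$ with the Mukai pairing, up to sign. Hence $\disc\{V\}$ is the absolute discriminant of $\mathrm{NS}(V)$. For $A\times A$ and $A\times A'$, a basis of this lattice consists of the two factors and the graph of $\mathrm{id}$ or $\phi$. The discriminants are $2$ and $4$. Thus $\{A\}\{A\}\neq\{A\}\{A'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}(b) and (c)]
Let $L$ be a line bundle of degree $3$ on $A'$. Choose bases $\sigma$ of $H^0(L)$ and $\tau$ of $H^0(\phi^*L)$. Let $Y\subset\PP^N\times\A^1$ be the image of
\[
A\times\A^1\to\PP^N\times\A^1,\qquad(x,t)\mapsto([\phi^*\sigma(x):t\tau(x)],t).
\]
This map is an embedding over $t\neq0$, and over $t=0$ it is $\phi$. As $\phi$ is an isomorphism on rational cohomology, $\mathbf Rt_*\Q_Y$ is constant. On the other hand $\mu[\G_m,dt]=-1$, so $\mu[Y,t]=\{A'\}-\{A\}\ne0$.

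(b) Write $Y$ as the zero set of a section $s$ of $F=\OO(m)^{\oplus c}$. Choose a surjection $\psi\colon V=\OO(-1)^{\oplus r}\to F$ on $\PP^N$. In the bundle of lines in $V\oplus\OO$ over $\PP^N\times\A^1$, consider the projective subbundles
\[
Q=\{[v:z]\mid\psi(v)=zs\},\qquad H=Q\cap\{z=0\}.
\]
The locus $v=0$ in $Q$ is $Y$, and it is disjoint from $H$. Put $X=Q\setminus(H\cup Y)$ and $W=t$. Both $Q$ and $H$ are smooth and proper over $\A^1$. So $W$ has no critical points, and $\mu[X,dW]=-\mu[Y,t]\neq0$.

The tautological inclusion $V\subset\OO^{\oplus(N+1)r}$ gives a morphism $\rho\colon Q\to\PP^{(N+1)r}\times\A^1$. It contracts $Y$ to a section over $\A^1$ and is an embedding elsewhere. It maps $Q\setminus H$ into affine space, so $X$ is quasi-affine. Let $j\colon X\to\rho(Q)$ be the resulting open embedding. There is a triangle
\[
j_!\Q\to\mathbf R\rho_*\Q_Q\to\mathbf R\rho_*\Q_H\oplus\mathbf R\rho_*\Q_Y .
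\]
The sheaves $\Q_Q$ and $\Q_H$ have no vanishing cycles, and vanishing cycles commute with $\mathbf R\rho_*$. The complex $\mathbf R\rho_*\Q_Y$ is constant on the section. So $j_!\Q$ has no vanishing cycles.

(c) By Jouanolou's device there is an affine space bundle $Y'\to Y$ with $Y'$ affine. Embed $Y'$ in $\A^1\times\A^m$, with first coordinate $t$ and equations $g_1,\dots,g_l$. On $\A^n=\A^1\times\A^m\times\A^l$ put
\[
P=t+\sum_i p_ig_i^2 .
\]
Where all $\partial P/\partial p_i$ vanish we have $\partial P/\partial t=1$, so there are no critical points. On $Y'\times\A^l$ the function $P$ equals $t$. Let $U$ be the complement of $Y'$ in $\A^{1+m}$. Then $(\mathrm{pr},P)\colon U\times\A^l\to U\times\A^1$ is an affine space bundle. It follows that $\mu[\A^n,dP]=\mu[Y,t]\neq0$, and that all sheaves $R^iP_!\Q$ are constant. Comparing with $H_c^*(\A^n)$ shows that every fiber has the compactly supported rational cohomology of $\A^{n-1}$. The fibers are smooth, so they are $\Q$-acyclic by Poincar\'e duality.
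\end{proof}

\section{Compactification}

This section is independent of the preceding ones. A vector field is \emph{logarithmic} if it preserves the ideal of the boundary divisor.

\begin{proposition}\label{p:comp}
Let $(U,\omega)$ be a pair, with $U$ open and dense in a reduced proper stack $\overline U$. There is a proper morphism $\overline X\to\overline U$, an isomorphism over $U$, such that $\overline X$ is smooth and $\overline X\setminus U$ is a simple normal crossings divisor, with the following properties. Let $X\subset\overline X$ be the open substack on which $\omega$ is regular.
\begin{enumerate}[label=(\roman*)]
\item The pair $(X,\omega)$ is complete.
\item Near every point of $\overline X\setminus X$ there is a logarithmic vector field $\xi$ with $\omega(\xi)=1$.
\item If $\overline U$ satisfies \eqref{eq:tame}, then such a vector field exists near every point of $\overline X\setminus U$.
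\end{enumerate}
\end{proposition}

We use Temkin's desingularization and principalization \cite{Te1,Te2}. For reduced quasi-excellent $\Q$-schemes, these are sequences of blow-ups that make the scheme regular and turn a given ideal into the ideal of a divisor with simple normal crossings support. They do not modify the regular locus outside the zeros of the ideal. They are functorial for regular morphisms, and so they apply to stacks.

\begin{lemma}\label{l:lift}
Let $A$ be a reduced $k$-algebra of finite type, and let $\xi$ be a derivation preserving an ideal $\mathfrak a$. Then $\xi$ lifts to the functorial desingularization and principalization of $(A,\mathfrak a)$. The lift is logarithmic along the preimage of $V(\mathfrak a)$.
\end{lemma}

\begin{proof}
The ring $A[[s]]$ is excellent. The inclusion $A\to A[[s]]$ and the map $\exp(s\xi)$ are regular, and both extend $\mathfrak a$ to $\mathfrak aA[[s]]$. By functoriality the two pullbacks of the blow-up sequence coincide. Reducing modulo $s^2$ gives a lift of $\xi$ to each stage. The lift preserves the pullback of $\mathfrak a$. In characteristic zero it then also preserves the radical.
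\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
\textbf{Step 1: the local form of $\omega$.}
Desingularize $\overline U$ and principalize the ideal of the boundary. We obtain a smooth proper stack $X_1$ with simple normal crossings boundary $D$. We claim that \'etale locally
\begin{equation}\label{eq:local}
\omega=dg+\eta,\qquad g\in\OO(*D),\qquad\eta\in\Omega^1(\log D)\text{ closed}.
\end{equation}
Let $D=\{x_1\cdots x_s=0\}$, and suppose that $\omega\in x^{-m}\Omega^1(\log D)$ with $m_1>0$. For $\theta=x_1\partial/\partial x_1$, the Lie derivative of $\omega$ is $d(\omega(\theta))$. It is congruent to $-m_1\omega$ modulo $x_1x^{-m}\Omega^1(\log D)$. So $\omega+d(\omega(\theta))/m_1$ has a smaller pole, and the claim follows by induction.

If $dg$ is logarithmic then $g$ is regular. Hence $g$ is unique modulo $\OO$. The fractional ideal $\OO+\OO g$ and the residues of $\eta$ are therefore globally defined. Since $\eta$ is closed, its residue along each component $D_i$ of $D_{\bar k}$ is a constant $r_i\in\bar k$.

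\textbf{Step 2: resolving the poles.}
Let $\Gamma\subset\bar k$ be the lattice generated by the $r_i$. Choose a finite Galois stable generating set $\Lambda$ of $\Hom(\Gamma,\Z)$, and put $R_\lambda=\sum_i\lambda(r_i)D_i$ for $\lambda\in\Lambda$. The fractional ideal
\[
\mathfrak b=\OO(-eD)\cdot(\OO+\OO g)\cdot\prod_{\lambda\in\Lambda}\big(\OO+\OO(R_\lambda)\big)
\]
is defined over $k$. For $e\gg0$ it is an ideal whose zero set is $D$. Let $\overline X\to X_1$ be its principalization.

Every factor of $\mathfrak b$ becomes invertible on $\overline X$. So near each point, $g$ or $1/g$ is regular, and the pullback of each $R_\lambda$ is effective or anti-effective. The residue divisor of $\eta$ on $\overline X$ is the pullback of $\sum r_iD_i$. Thus near a geometric point, with boundary $y_1\cdots y_l=0$,
\[
\omega=dg+\sum_j\rho_j\,dy_j/y_j+(\text{a regular form}).
\]
Here $g$ is regular, or $g=vy^{-m}$ with $v$ a unit and $m\ge0$ nonzero. For each $\lambda\in\Lambda$, the integers $\lambda(\rho_j)$ are all $\ge0$ or all $\le0$. The point lies in $X$ exactly when $g$ is regular and all $\rho_j$ vanish.

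\textbf{Step 3: proof of (i) and (ii).}
Let $x\in\overline X\setminus X$, and let $\gamma$ be a branch in $X$ that converges to $x$. Whenever $m_j>0$ or $\rho_j\ne0$, the function $y_j$ has a finite positive order $o_j$ along $\gamma$.

Suppose that $g=vy^{-m}$ with $m_1>0$. Then $\gamma^*dg$ has a pole of order at least two, while the other terms have at most simple poles. For $\theta=y_1\partial/\partial y_1$, the function $\omega(\theta)$ is a unit times $y^{-m}$ near $x$.

Suppose that $g$ is regular and $\rho_1\neq0$. Choose $\lambda\in\Lambda$ with $\lambda(\rho_1)\neq0$. The residue of $\gamma^*\omega$ is $\sum o_j\rho_j$, and it has nonzero image under $\lambda$ by the sign condition. For the same $\theta$, the function $\omega(\theta)$ is a unit near $x$.

In both cases $\gamma^*\omega$ has a pole. Since every branch converges in $\overline X$, this proves (i). In both cases $\xi=\theta/\omega(\theta)$ is regular and logarithmic. This proves (ii) over $\bar k$, which suffices because finite extensions of $k$ are \'etale.

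\textbf{Step 4: proof of (iii).}
By Lemma~\ref{l:lift}, a vector field $\xi$ as in \eqref{eq:tame} lifts to a logarithmic vector field on $X_1$. By \eqref{eq:local}, the function $\xi(g)=1-\eta(\xi)$ is regular. So $\xi$ preserves $\OO+\OO g$. It also preserves all monomial fractional ideals, and hence it preserves $\mathfrak b$. By Lemma~\ref{l:lift} again, $\xi$ lifts to a logarithmic vector field on $\overline X$. The identity $\omega(\xi)=1$ persists because it holds over $U$.
\end{proof}

\end{document}
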